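\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{observation}{Observation}

\newcommand{\V}{\mathcal{V}}
\newcommand{\VR}{\mathrm{VR}}
\newcommand{\fvd}{\mathrm{FVD}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\inter}{\operatorname{int}}

\title{Deletion in abstract Voronoi diagrams in deterministic linear time and related problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Junginger and Papadopoulou showed that a site can be removed from an abstract Voronoi diagram in expected time linear in the complexity of its region, and they left open whether this can be done deterministically. We give a deterministic algorithm that runs in linear time in the worst case, under the same axioms. It works with ordinary Voronoi diagrams of subsets of the sites, and it copes with disconnected regions by a separator argument that is needed only in the analysis. We further show that deleting $k$ sites, whose regions have total complexity $h$, takes time $\Theta(h\log(k+1))$ in the worst case. Two reductions give deterministic linear-time algorithms for the order-$(k{+}1)$ subdivision of a face of an order-$k$ diagram, and for the farthest abstract Voronoi diagram when its sequence of faces at infinity is given.

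\paragraph{Keywords:} abstract Voronoi diagram; deterministic linear-time algorithm; site-deletion; higher-order Voronoi diagram; farthest Voronoi diagram.
\end{abstract}

\section{Introduction}\label{sec:intro}

The Voronoi diagram of $n$ sites subdivides the plane according to which site is nearest; see~\cite{AKL13} for its many variants and uses. Constructing it takes $\Omega(n\log n)$ time in general. This bound need not apply if the diagram is a tree and the order of its leaves is part of the input.

Aggarwal, Guibas, Saxe and Shor~\cite{AGSS89} exploited this for points in convex position. For point-sites, their method solves three problems in deterministic linear time: (1)~repairing the diagram after a site is deleted; (2)~finding the order-$(k{+}1)$ subdivision of an order-$k$ region; and (3)~constructing the farthest diagram from the convex hull. Chew~\cite{Chew90} gave a simple randomized alternative. The deterministic method was later carried over to the medial axis of a simple polygon~\cite{CSW99}, and to Hamiltonian~\cite{KL94} and forest-like~\cite{BKLL18} abstract Voronoi diagrams. The last two results require each site to have a single face in the domain of computation. This requirement fails in problems (1)--(3), already for line segments and for disks.

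For such sites the known linear-time algorithms are randomized. Khramtcova and Papadopoulou~\cite{KP} treated the farthest-segment diagram. Junginger and Papadopoulou~\cite{JP} solved all three problems for abstract Voronoi diagrams in expected linear time, by means of relaxed \emph{Voronoi-like} diagrams, whose theory was developed further in~\cite{P23}. Deterministic linear-time algorithms are posed as an open problem in~\cite{JP,JMP,P23}. As a step in this direction, Junginger, Mantas and Papadopoulou~\cite{JMP} generalized the combinatorial lemma of~\cite{AGSS89}. In this paper we solve the problem for each of (1)--(3).

\paragraph{Abstract Voronoi diagrams (AVDs).}
In the framework of Klein~\cite{K89}, every two sites $p,q$ of a set $S$ have a bisector $J(p,q)$, which separates two open dominance regions $D(p,q)$ and $D(q,p)$. One sets
\[
\VR(p,S)=\bigcap_{q\in S\setminus\{p\}}D(p,q),\qquad
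\V(S)=\mathbb{R}^2\setminus\bigcup_{p\in S}\VR(p,S).
\]
The bisector system is \emph{admissible} if the following hold for all $S'\subseteq S$.
\begin{enumerate}\itemsep=0pt
\item[(A1)] The regions $\VR(p,S')$ are non-empty and path-connected.
\item[(A2)] Their closures cover the plane.
\item[(A3)] Adding the point at infinity to a bisector gives a closed Jordan curve on the sphere.
\item[(A4)] Two bisectors have finitely many common points, and they cross at each of them.
\end{enumerate}
Examples in general position include disjoint line segments, disjoint disks, and disjoint convex polygons of constant size.

\paragraph{Our results.}
We obtain the following deterministic, worst-case bounds.
\begin{itemize}\itemsep=0pt
\item A site whose region has $h$ edges can be deleted in $O(h)$ time (Theorem~\ref{thm:deletion}).
\item Any $k$ sites whose regions have $h$ edges in total can be deleted in $O(h\log(k+1))$ time, and this is optimal (Theorem~\ref{thm:many}).
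\item The order-$(k{+}1)$ subdivision of an order-$k$ face can be computed in time linear in the complexity of the face (Theorem~\ref{thm:orderk}).
\item The farthest diagram can be computed in linear time from its sequence of faces at infinity (Theorem~\ref{thm:farthest}).
\end{itemize}
We keep the double recursion of~\cite{AGSS89}, with its blue, red, crimson and garnet sites, and we replace its two main subroutines. To merge two diagrams, we remove and reinsert independent sets of sites. This is the hierarchy of Dobkin and Kirkpatrick~\cite{DK85}, which Chazelle~\cite{C92} and Chan~\cite{C16} used to intersect convex polyhedra. To select the crimson sites, we need \emph{all} faces of a site to be small at the same time. The lemmas of~\cite{AGSS89,JMP} provide only some fixed fraction of the faces. We therefore make the red sites independent within blocks of a large constant size $m$, and show that all but an $O(1/m)$ fraction of them have few conflicts.

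\section{Preliminaries}\label{sec:prelim}

Let $S$ be a set of $n\ge3$ sites with an admissible bisector system. As in~\cite{JP}, we assume general position: no point lies on three bisectors that share a site. Also as in~\cite{JP}, we let $\Gamma$ be a closed curve that encloses all intersections of bisectors and is crossed exactly twice by each bisector. Diagrams are stored as plane graphs that include the arcs of $\Gamma$, and each edge is labeled by its two sites. Write $p\preceq_x q$ if $p=q$ or $x\notin D(q,p)$. This relation is transitive for every point $x$~\cite[Lemma~3]{JP}.

We assume that, for any constant number of sites, the labeled combinatorial arrangement of their bisectors and $\Gamma$ can be found in constant time. For deletion we only need a special case, the conflict test of Section~\ref{sec:problem}.

It is convenient to work on the sphere, where no region is unbounded.

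\begin{definition}\label{def:spherical}
A \emph{spherical system} consists of a finite set $U$ of sites, a set $U_0\subseteq U$ of three \emph{permanent} sites, and for every two sites a closed Jordan curve $J(p,q)$ on the sphere, with open sides $D(p,q)$ and $D(q,p)$. For $U_0\subseteq A\subseteq U$, the \emph{cell} of $p\in A$ is
\[C(p,A)=\{x: p\preceq_x q\text{ for all }q\in A\}.\]
We require the following, for every such $A$.
\begin{enumerate}\itemsep=0pt
\item[(S1)] The relation $\preceq_x$ is transitive for every $x$.
\item[(S2)] No point lies in four cells. A point in three cells is an isolated crossing of each two of the three corresponding bisectors.
\item[(S3)] Every cell is a closed topological disk.
\end{enumerate}
The diagram $\V(A)$ is the union of the cell boundaries.
\end{definition}

In a spherical system, every set whose diagram we consider is understood to contain $U_0$.

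The six sectors around a point in three cells realize the six orders of the three sites. Hence (S1) and (S2) already make each cell a surface with boundary, whose interior is $\bigcap_{q}D(p,q)$. To verify (S3), it suffices to show that this interior is non-empty and connected and that its complement $\bigcup_q\overline{D(q,p)}$ is connected.

No bisector is entirely contained in $\V(A)$, for then two cells would cover the sphere. Thus $\V(A)$ is a connected cubic plane graph with $3|A|-6$ edges, some of which may be parallel. Two cells intersect only if they share an edge, and their sites are then \emph{neighbors}. Every vertex of three sites $p,q,r$ appears in $\V(U_0\cup\{p,q,r\})$. By planarity, \emph{three sites have at most two vertices}, and these have opposite orientations. A vertex is therefore identified by an oriented triple of sites, and an edge by its two sites and its endpoints.

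\begin{lemma}\label{lem:sphere}
The system on $S$ extends to a spherical system on $S\cup\{\infty\}$, where $U_0$ may be any triple that contains $\infty$. For $S'\subseteq S$, the diagram $\V(S'\cup\{\infty\})$ is isomorphic to the plane graph formed by $\Gamma$ and the part of $\V(S')$ inside it.
\end{lemma}

\begin{proof}
After a homeomorphism, the exterior of $\Gamma$ has coordinates $(\theta,\rho)$, where $\theta\in\Gamma$ and $\rho\ge0$, in which all bisectors are rays of constant $\theta$. At each ray two consecutive sites of the order $\preceq$ are exchanged. By interpolating ranks we get continuous functions $\varphi_p:\Gamma\to(0,1)$ such that $\varphi_p(\theta)\le\varphi_q(\theta)$ exactly when $p\preceq_\theta q$.

Inside $\Gamma$ let $\infty$ come last in the order. Outside $\Gamma$, give it the value $1-\rho$ and compare this with the values $\varphi_p(\theta)$. Then $J(p,\infty)$ is the curve $\rho=1-\varphi_p(\theta)$, and (S1) holds. The pole is interior to the cell of $\infty$. The only new vertices are points where $J(p,\infty)$ and $J(q,\infty)$ cross on a ray of $J(p,q)$, so (S2) holds.

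The cell of $\infty$ is a disk. Every other region is shortened along the rays, so it stays non-empty and connected. Its complement is connected because each $\overline{D(q,p)}$ contains the pole. The isomorphism is obtained by moving the boundary of the cell of $\infty$ along the rays onto $\Gamma$.
\end{proof}

We also use a standard consequence of the Jordan curve theorem.

\begin{observation}\label{obs:annulus}
Let $D\subseteq D'$ be closed disks. Consider pairwise disjoint, possibly trivial, paths in $D'\setminus\inter D$ that lead from $\partial D$ to $\partial D'$. Their starting points and their endpoints have the same cyclic order.
\end{observation}

\section{Problem formulation, definitions and properties}\label{sec:problem}

All our problems reduce to the following one.

\begin{definition}\label{def:anchored}
An \emph{anchored instance} is a spherical system together with a site $s\in U\setminus U_0$ such that all other sites, except possibly one permanent site, are neighbors of $s$ in $\V(U)$. Each neighbor $p$ has an \emph{anchor} $x_p$, which is an interior point of an edge between $p$ and $s$. The input is the list of the neighbors in the cyclic order of their anchors on $\partial C(s,U)$.
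\end{definition}

A neighbor may share many edges with $s$, but it has one anchor. The algorithm needs only the order of the anchors, and not their positions.

\begin{theorem}\label{thm:core}
For an anchored instance, $\V(U\setminus\{s\})$ can be computed deterministically in $O(|U|)$ time.
\end{theorem}

The proof is completed in Section~\ref{sec:algorithm}. The rest of this section applies to any spherical system.

\begin{definition}
Let $r\notin B$. The \emph{zone} of $r$ over $B$ is $Z_r(B)=C(r,B\cup\{r\})$, and its \emph{conflict tree} is $Z_r(B)\cap\V(B)$. A closed edge of $\V(B)$ \emph{conflicts} with $r$ if it meets the zone. A set $I$, disjoint from $B$, is \emph{independent over $B$} if the zones of its sites are pairwise disjoint.
\end{definition}

Zones shrink as $B$ grows. Hence a set that is independent over $B$ is also independent over every superset of $B$ disjoint from it. If $I$ is independent over $B$, then by (S1) the cell of each $r\in I$ in $\V(B\cup I)$ is $Z_r(B)$.

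Let $p\in B$ and $r\notin B$. The bisector $J(p,r)$ is not contained in $C(p,B)$, so it meets this disk in disjoint crosscuts, which we call \emph{chords}. They cut the disk into pieces. By (S3) exactly one piece is $C(p,B\cup\{r\})$, and every chord borders on it. The other pieces are the \emph{caps of $r$} in $C(p,B)$. They are pairwise disjoint, and their union is $Z_r(B)\cap C(p,B)$. Each cap is bounded by one chord and one interval of $\partial C(p,B)$, its \emph{base}.

\subsection{Properties of zones and caps}

The first property is known for planar AVDs~\cite{KMM93}; see also~\cite[Lemma~1]{JP}.

\begin{lemma}\label{lem:tree}
The conflict tree of $r$ is a tree whose leaves are the vertices on $\partial Z_r(B)$.
\end{lemma}

\begin{proof}
It subdivides the disk $Z_r(B)$ into caps, each of which meets $\partial Z_r(B)$ in exactly one chord. A cycle would enclose a cap without a chord. Two components would leave a cap with at least two chords between them.
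\end{proof}

Thus a zone meets an edge in at most two segments, and a segment that contains neither endpoint of the edge is the whole conflict tree. A \emph{conflict test} takes an edge and a site $r$. It returns the number of these segments and tells which endpoints they contain. It involves at most five sites, and it is the basic operation of Klein, Mehlhorn and Meiser~\cite{KMM93}.

Given one edge in conflict with $r$, we can traverse the conflict tree in time proportional to its size. We insert $r$ by replacing the tree with the cycle through its leaves. In particular, a diagram of $O(1)$ sites can be built in $O(1)$ time, starting from $\V(U_0)$, which consists of three parallel edges.

\begin{lemma}\label{lem:neighbors}
Let $r\in A\setminus U_0$, and let $B\subseteq A\setminus\{r\}$ contain $U_0$ and all neighbors of $r$ in $\V(A)$. Then $Z_r(B)=C(r,A)$, and the diagrams $\V(B)$ and $\V(A\setminus\{r\})$ agree in this cell.
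\end{lemma}

\begin{proof}
We have $C(r,A)\subseteq Z_r(B)$. The boundary of the first disk lies on bisectors $J(r,p)$ with $p\in B$, and hence on the boundary of the second. So the disks are equal. Every cap of $r$ in $\V(A\setminus\{r\})$ has a chord, so it lies in the cell of a neighbor of $r$. Hence, throughout $C(r,A)$, all nearest sites of $A\setminus\{r\}$ belong to $B$.
\end{proof}

The next lemma allows us to detect on the graph $\V(B)$ whether two zones overlap.

\begin{lemma}\label{lem:caps}
Let $r,r'\notin B$ be distinct. If a cap of $r$ and a cap of $r'$ in the same cell $C(p,B)$ have disjoint bases, then they are disjoint. Consequently, two sites with disjoint conflict trees have disjoint zones.
\end{lemma}

\begin{proof}
Let the caps be $\Delta,\Delta'$, with chords $\beta,\beta'$. Both endpoints of $\beta'$ lie outside $\Delta$. If $\beta'$ misses $\Delta$, then so does $\partial\Delta'$. Since the base of $\Delta$ lies outside $\Delta'$, the caps are then disjoint.

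Otherwise $\beta'$ crosses $\beta$ at least twice. Every point of $\beta'\cap J(p,r)$ is a vertex of $p,r,r'$, so there are exactly two such points. The two end portions of $\beta'$ therefore lie in $D(p,r)$, and both endpoints of $\beta'$ belong to $C(p,B\cup\{r,r'\})$. The set $(\Delta\setminus\beta)\cup(\Delta'\setminus\beta')$ is disjoint from this cell. It contains a crosscut of $C(p,B)$ from the interior of one base to the interior of the other. This crosscut separates the endpoints of $\beta'$, contrary to (S3).
\end{proof}

\section{Insertion of an independent set}\label{sec:insert}

Fix an anchored instance. Call the sites of $U\setminus(U_0\cup\{s\})$ \emph{free}. Choose a permanent site $a$ that has an anchor, and order the free sites linearly by cutting the cyclic order at $x_a$. All lists of free sites are kept in this order. In this section $U_0\subseteq B\subseteq U\setminus\{s\}$, and $Z_r$ stands for $Z_r(B)$.

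\begin{theorem}\label{thm:insert}
Given $\V(B)$ and an ordered list $R$ of free sites not in $B$, we can do the following in $O(|B|+|R|)$ time.
\begin{enumerate}[(a)]\itemsep=0pt
\item Find, for each $r\in R$, an edge of $\V(B)$ that conflicts with $r$.
\item Compute $\V(B\cup R)$, provided that $R$ is independent over $B$.
\end{enumerate}
\end{theorem}

The site $s$ serves as a guide for the search. By testing every edge of $\V(B)$ against $s$, we compute in $O(|B|)$ time
\[
G=\V(B\cup\{s\}),\qquad K=\partial Z_s,\qquad T=Z_s\cap\V(B).
\]
Here $K$ is a cycle of $G$, and we call its edges \emph{arcs}. The graph $T$ is a tree whose leaves are the vertices of $K$. Each edge of $\V(B)$ is the union of at most three edges of $G$ and $T$.

An arc $\alpha$ is the chord of a cap $\Omega_\alpha$ of $s$. The base of this cap is a path $\pi_\alpha$ in $T$, which we direct from the first endpoint of $\alpha$ to the second. Taken in the order of $K$, the paths $\pi_\alpha$ form a closed walk that uses each edge of $T$ twice.

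For a free site $r\notin B$, let $Y_r=Z_r\cap G$. At every point of $G$, some site of $B$ is nearest among $B\cup\{s\}$. Hence $Y_r$ is the conflict tree of $r$ over $B\cup\{s\}$. In particular, \emph{$Y_r$ is connected}.

The anchor $x_r$ lies in $Z_s$ and on $J(s,r)$. It is thus on the chord of a cap $\Delta_r$ of $r$ in the cell $Z_s$ of $G$. We call the base of $\Delta_r$ the \emph{window} $\omega_r$. Note that $\omega_r\subseteq Y_r\cap K$. The anchors of the sites of $B$ lie on $K$ itself.

\begin{lemma}\label{lem:windows}
Let $r,r'\notin B$ be free sites.
\begin{enumerate}[(a)]\itemsep=0pt
\item If $x_r$ lies between the anchors of $b,b'\in B$ on $\partial C(s,U)$, then $\omega_r$ lies between them on $K$.
\item Cut $K$ open at $x_a$. If $r$ precedes $r'$ and their windows are disjoint, then $\omega_r$ precedes $\omega_{r'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The cap $\Delta_r$ contains a path from $x_r$ to $\omega_r$. As it lies in $\overline{D(r,s)}$, it avoids the interior of $C(s,U)$ and all anchors of $B$. If two windows are disjoint, then so are their caps, by Lemma~\ref{lem:caps}. Apply Observation~\ref{obs:annulus} to $C(s,U)\subseteq Z_s$, regarding the anchors of $B$ as trivial paths.
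\end{proof}

We say that $r$ \emph{splits} the arc $\alpha$ if $Y_r$ lies in the interior of $\alpha$. In that case $Y_r=\omega_r$. Since $Y_r$ is connected and meets $K$, either $r$ splits an arc or $Y_r$ contains a vertex of $K$.

\begin{lemma}\label{lem:split}
\begin{enumerate}[(a)]\itemsep=0pt
\item If $Y_r$ contains a vertex of $K$, then every component of $Z_r\cap T$ contains such a vertex.
\item If $r$ splits $\alpha$, then the conflict tree of $r$ lies in $T$ and meets $\pi_\alpha$ in a non-empty interval.
\item If $r$ and $r'$ split $\alpha$ and their intervals on $\pi_\alpha$ are disjoint, then their windows are disjoint and have the same order on $\alpha$ as the intervals have on $\pi_\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The tree $T$ is attached to the rest of $\V(B)$ only at its leaves. A component of $Z_r\cap T$ without a leaf of $T$ would thus be the entire conflict tree of $r$. But the conflict tree contains a leaf of $T$.

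(b) We have $\V(B)\subseteq G\cup T$, and the interior of $\alpha$ misses $\V(B)$. So the conflict tree lies in $T\setminus K$. Take a path in the disk $Z_r$ from $Y_r$ to the conflict tree that meets these sets only at its ends. Its interior avoids $G\cup T$, so it is a crosscut of $\Omega_\alpha$ from $\omega_r$ to $\pi_\alpha$. Thus the conflict tree meets $\pi_\alpha$. The intersection is an interval because $T$ is a tree.

(c) Two subtrees of a tree that meet a path in disjoint non-empty intervals are disjoint. By Lemma~\ref{lem:caps}, $Z_r\cap Z_{r'}=\emptyset$. Hence the windows are disjoint, and so are the two crosscuts of $\Omega_\alpha$ found in (b).
\end{proof}

\subsection{Proving Theorem~\ref{thm:insert}}

To \emph{scan} a path of edges against a list of sites, place a pointer on the first edge. For each site in turn, advance the pointer zero or more times until its edge conflicts with the site. This takes linear time.

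Suppose that the zone of the $i$th site contains a non-empty closed interval $E_i$ of the path, and that no $E_j$ lies entirely before an $E_i$ with $i<j$. Then the scan finds an edge for every site. Indeed, let $z_j$ be the last among the starting points of $E_1,\dots,E_j$. Then $z_j\in E_j$, and the points $z_j$ are non-decreasing. By induction, the pointer does not pass the last edge containing $z_j$ while the $j$th site is processed.

\begin{proof}[Proof of Theorem~\ref{thm:insert}]
(a) Scan a path that goes twice around $K$ against $R$. This path contains a copy of $K$ cut at $x_a$, so the scan succeeds by Lemma~\ref{lem:windows}(b). Let $\alpha$ be the arc found for $r$. If $Z_r$ contains an endpoint of $\alpha$, we report the edge of $\V(B)$ through that point. Otherwise $r$ splits $\alpha$, since $Y_r$ is connected, and we append $r$ to a list $R_\alpha$.

Call a sublist of $R_\alpha$ a \emph{run} if any two disjoint windows of its sites appear on $\alpha$ in list order. If $x_a\notin\alpha$, then $R_\alpha$ is a run by Lemma~\ref{lem:windows}(b). If $x_a\in\alpha$, the same lemma shows that $R_\alpha$ is a concatenation of two runs: the sites with windows after $x_a$, followed by those with windows before $x_a$. By Lemma~\ref{lem:split}(c), disjoint intervals $Z_r\cap\pi_\alpha$ within a run appear on $\pi_\alpha$ in list order. Hence a scan of two consecutive copies of $\pi_\alpha$ against $R_\alpha$ succeeds. The paths $\pi_\alpha$ have total length $O(|B|)$.

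(b) Starting from the edges found in (a), traverse all conflict trees in the unmodified diagram $\V(B)$. Their leaves are distinct vertices of $\V(B\cup R)$, so their total size is $O(|B|+|R|)$. To replace the trees by cycles, it remains to sort, along each edge $e$ of $\V(B)$, the conflict trees that lie in the interior of $e$.

The edge $e$ contains at most two vertices of $K$, so at most two of these trees contain such a vertex. Each of the others belongs to a site that splits an arc $\alpha$, where $\pi_\alpha$ contains one of the at most two edges of $T$ within $e$. There are at most four such arcs, and each has at most two runs. The trees of one run are already sorted along $e$. Thus we only need to merge $O(1)$ sorted lists. The runs need not be known in advance: cutting the lists into maximal monotone pieces gives $O(1)$ pieces. To compare $r$ with $r'$, we test $r'$ against one of the two edges that remain of $e$ when $r$ is inserted. The total time is linear.
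\end{proof}

\section{Merging two diagrams}\label{sec:merge}

\begin{lemma}\label{lem:thin}
Given $\V(A)$, where $|A\setminus U_0|=n$, we can find in $O(|A|)$ time a set $I\subseteq A\setminus U_0$ of $\lceil n/24\rceil$ sites that is independent over $A\setminus I$, together with $\V(A\setminus I)$.
\end{lemma}

\begin{proof}
The numbers of edges of the cells sum to $6n+6$, and each permanent cell has at least two. So at least $n/2$ other cells have at most $11$ edges. Among these, choose greedily $\lceil n/24\rceil$ cells no two of which are neighbors. By Lemma~\ref{lem:neighbors}, they are the zones of their sites over $A\setminus I$, so $I$ is independent. By the same lemma, the new diagram inside each of them can be copied from the diagram of $U_0$ and at most $11$ further sites.
\end{proof}

\begin{theorem}\label{thm:merge}
In an anchored instance, let $A_1,A_2\subseteq U\setminus\{s\}$ with $A_1\cap A_2=U_0$. Given $\V(A_1)$, $\V(A_2)$ and the ordered list of the free sites of $A_1\cup A_2$, we can compute $\V(A_1\cup A_2)$ in $O(|A_1|+|A_2|)$ time.
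\end{theorem}

\begin{proof}
If one of the sets is $U_0$, there is nothing to do. Otherwise apply Lemma~\ref{lem:thin} to each $A_i$, obtaining $I_i$ and the diagram of $B_i=A_i\setminus I_i$. Merge $\V(B_1)$ and $\V(B_2)$ recursively.

The set $I_1$ is independent over $B_1$, hence over $B_1\cup B_2$. Theorem~\ref{thm:insert} therefore gives $\V(A_1\cup B_2)$. Likewise $I_2$ is independent over $A_1\cup B_2$, and a second insertion gives $\V(A_1\cup A_2)$. All lists that we need are sublists of the given one. The work outside the recursive call is linear, and that call has at most $23/24$ of the free sites.
\end{proof}

\section{A deterministic divide-and-conquer algorithm}\label{sec:algorithm}

The algorithm uses two constants $m\ge2$ and $L$, which are fixed in Lemma~\ref{lem:good}. It receives an ordered list $N$ of $n$ free sites and returns $\V(U_0\cup N)$. If $n<m$, it builds the diagram directly. Otherwise it proceeds as follows.

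\begin{enumerate}\itemsep=1pt
\item Divide $N$ into $g=\lfloor n/m\rfloor$ \emph{blocks} $N_1,\dots,N_g$, each of between $m$ and $2m$ consecutive sites. Build each $\V(U_0\cup N_j)$ and apply Lemma~\ref{lem:thin} to it. Color the resulting independent set \emph{red} and the rest of the block \emph{blue}.
\item Let $B$ consist of $U_0$ and all blue sites. Compute $\V(B)$ recursively.
\item Find a conflicting edge of $\V(B)$ for every red site, by Theorem~\ref{thm:insert}(a).
\item For each red site in turn, traverse its conflict tree, giving up as soon as more than $L$ conflicting edges are found. If there are at most $L$ and none of them is marked, color the site \emph{crimson} and mark these edges. Color the remaining red sites \emph{garnet}.
\item Insert the crimson sites into $\V(B)$, by Theorem~\ref{thm:insert}(b).
\item Compute the diagram of $U_0$ and the garnet sites recursively. Merge it with the result of step~5, by Theorem~\ref{thm:merge}.
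\end{enumerate}

The crimson sites have disjoint conflict trees, so they are independent over $B$ by Lemma~\ref{lem:caps}. The algorithm is therefore correct. Apart from its two recursive calls, it takes $O(n)$ time.

\subsection{Time analysis of the algorithm}

We have to show that a constant fraction of the sites become crimson. After step~1 there are at least $n/24$ red sites, and every block contains a blue site. Moreover, \emph{the red sites of any one block have pairwise disjoint zones over $B$}, because they are independent over a subset of $B$. Zones from different blocks may overlap.

The idea is to cut a graph into $O(n/m)$ small pieces, each with $O(1)$ exits and with conflicts originating from $O(1)$ blocks. At most one site of each block can leave a piece through a given exit. We apply this first to $G$ and then to $T$, since both have bounded treewidth. Until $m$ is fixed, the constants in the $O$-notation do not depend on $m$.

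\begin{lemma}\label{lem:confine}
Let $\HH$ be a connected graph with $O(n)$ edges, maximum degree at most $3$ and treewidth at most $5$, regarded as a topological space. Consider a walk in $\HH$ that uses each edge at most twice. Let it be cut at vertices into $O(n/m)$ non-trivial subwalks, each labeled with $O(1)$ blocks. For each site $r$ of a set $R$ of red sites, let $X_r\subseteq\HH$ be a finite union of closed edge segments such that
\begin{enumerate}[(i)]\itemsep=0pt
\item the sets $X_r$ of sites in the same block are pairwise disjoint, and
\item every component of $X_r$ meets a subwalk labeled with the block of $r$.
\end{enumerate}
Then there is a set $M$ of $O(n/m)$ vertices, including the ends of the subwalks, with the following properties. Each component of $\HH\setminus M$, called a \emph{piece}, has $O(m)$ edges and can be labeled with $O(1)$ blocks. For all but $O(n/m)$ sites $r\in R$, the set $X_r$ avoids $M$ and meets only pieces labeled with the block of $r$.
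\end{lemma}

\begin{proof}
We use the standard closure under lowest common ancestors; see, e.g.,~\cite{FLMS12}. Take a rooted binary tree decomposition of $\HH$ with $O(n)$ nodes and bags of size at most $6$. For each end of a subwalk, mark a node whose bag contains it. Working upwards from the leaves, mark $O(n/m)$ more nodes so that each component of unmarked nodes has at most $m$ nodes. Finally, mark the lowest common ancestor of every two marked nodes. This at most doubles their number, and now each unmarked component is adjacent to at most two marked nodes. Let $M$ be the union of the marked bags.

Call the vertices of $M$ in the closure of a piece its \emph{exits}. Either a piece is a single open edge, or all bags that contain its vertices lie in one unmarked component. In the latter case its exits lie in the two adjacent marked bags. So every piece has $O(m)$ edges and at most $12$ exits. There are at most $3|M|$ pieces.

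Give each piece the labels of all subwalks that meet its closure. Such a subwalk contains an exit, since its ends are in $M$. A vertex lies on at most six subwalks, so each piece gets $O(1)$ labels.

By (ii), every component of $X_r$ meets the closure of a piece $Q$ labeled with the block $N_j$ of $r$. The component either lies in $Q$ or contains an exit $v$ of $Q$. In the second case, charge $r$ to the triple $(Q,v,j)$. There are $O(n/m)$ such triples, and by (i) each is charged by at most one site. The sites that are not charged have the required property.
\end{proof}

\begin{lemma}\label{lem:good}
The constants $m$ and $L$, and a further constant $L'$, can be chosen so that there is always a set of at least $n/48$ \emph{good} red sites with these two properties. Each good site conflicts with at most $L$ edges of $\V(B)$, and each edge of $\V(B)$ conflicts with at most $L'$ good sites.
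\end{lemma}

\begin{proof}
\emph{Confinement in $G$.} Regard the cell of $s$ as the outer face of $G$. All other cells, with at most one exception, share an edge with it. Hence, once the vertices of $K$ are removed, every remaining vertex lies on the outer face. So $G$ is $2$-outerplanar. An $\ell$-outerplanar graph has treewidth at most $3\ell-1$~\cite{B98}, so $G$ has treewidth at most $5$.

Choose a blue site $b_j$ in each block. The anchors $x_{b_j}$ lie on distinct arcs of $K$, in cyclic order. Cut $K$ at the first endpoint of each of these arcs. This gives subwalks $K_1,\dots,K_g$, where $K_j$ contains $x_{b_j}$; indices are taken modulo $g$. By Lemma~\ref{lem:windows}(a), the window of a red site of $N_j$ lies in $K_{j-1}\cup K_j\cup K_{j+1}$. (For $g\le3$ this is trivial.) Label $K_j$ with $N_{j-1}$, $N_j$ and $N_{j+1}$.

The sets $Y_r$ are connected and contain the windows, so Lemma~\ref{lem:confine} applies with $X_r=Y_r$. Let $M_G$ be the resulting vertex set, and discard the $O(n/m)$ exceptional sites. For every remaining site $r$, the set $Y_r$ lies in a single piece $Q_r$ of $G$, which is labeled with the block of $r$.

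\emph{Confinement in $T$.} Now cut $K$ at all its vertices in $M_G$. This gives $O(n/m)$ subwalks, and the interior of each lies in one piece of $G$. Replace every arc $\alpha$ by the path $\pi_\alpha$. We obtain a division of the closed walk around $T$ into $O(n/m)$ subwalks. Give each of them the labels of the corresponding piece of $G$.

For each remaining site $r$, let $X_r=Z_r\cap T$. We claim that every component of $X_r$ meets a path $\pi_\alpha$ such that the interior of $\alpha$ lies in $Q_r$. If $r$ splits an arc, this is Lemma~\ref{lem:split}(b). Otherwise, by Lemma~\ref{lem:split}(a), the component contains a vertex of $K$. This vertex lies in $Y_r\subseteq Q_r$, and we take for $\alpha$ an arc incident to it. The claim gives condition (ii), so Lemma~\ref{lem:confine} applies to $T$. Discard its $O(n/m)$ exceptional sites as well, and call the other red sites good.

\emph{Counting.} Let $r$ be good. Then $Y_r$ meets $O(m)$ edges and vertices of $G$. By Lemma~\ref{lem:split}, $Z_r\cap T$ has $O(m)$ components. Each of them lies in a piece of $T$ with $O(m)$ edges. So $r$ conflicts with $O(m^2)$ edges of $\V(B)$.

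Conversely, consider an edge of $G$ or $T$. If it meets the zone of a good site, then the block of this site labels the piece that contains the interior of the edge. This leaves $O(1)$ blocks, and thus $O(m)$ sites. An edge of $\V(B)$ consists of at most three such edges.

We have discarded at most $cn/m$ sites, for an absolute constant $c$. Fix $m\ge\max\{2,48c\}$, and then $L=O(m^2)$ and $L'=O(m)$ accordingly. At least $n/24-n/48$ red sites are good.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:core}]
After step~4, every good site conflicts with a marked edge. Each crimson site marks at most $L$ edges, and each of these conflicts with at most $L'$ good sites. Hence at least $\varepsilon n$ sites are crimson, where $\varepsilon=1/(48LL')$. They take part in neither recursive call. The running time thus satisfies
\[
\tau(n)\le\max_{n_1+n_2\le(1-\varepsilon)n}\bigl(\tau(n_1)+\tau(n_2)\bigr)+O(n),
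\]
which gives $\tau(n)=O(n)$.
\end{proof}

We can now state the main result.

\begin{theorem}\label{thm:deletion}
Let $\V(S)$ be an abstract Voronoi diagram, and let $s\in S$ be a site whose region has $h$ edges. Then $\V(S\setminus\{s\})\cap\VR(s,S)$ can be computed, and $\V(S)$ updated to $\V(S\setminus\{s\})$, deterministically in $O(h)$ worst-case time.
\end{theorem}

\begin{proof}
Pass to the spherical system of Lemma~\ref{lem:sphere}. There the cell of $s$ has $O(h)$ edges and at least two neighbors. Choose $U_0\not\ni s$ so that it contains $\infty$ and at least two neighbors of $s$. Let $U$ consist of $U_0$, the site $s$ and all neighbors of $s$. By Lemma~\ref{lem:neighbors}, restricting the system to $U$ changes neither the cell of $s$ nor the diagram that we seek inside it.

Walk around the cell of $s$ and list the first occurrence of each neighbor. This gives an anchored instance. Compute $\V(U\setminus\{s\})$ by Theorem~\ref{thm:core}, and extract the conflict tree of $s$. Its leaves are the vertices of the cell of $s$, in the same cyclic order. So the tree can be substituted for the boundary of the cell in $O(h)$ time.
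\end{proof}

\section{Deleting several sites}\label{sec:many}

For points in the Euclidean plane, the diagram of any subset can be obtained from the full diagram in expected linear time~\cite{CDHMST02}. One may ask whether Theorem~\ref{thm:deletion} likewise extends to the deletion of any set of sites in linear time. It does not, and we determine the exact dependence on their number. In the lower bound, the algorithm is given the labeled plane graph $\V(S)$, and it accesses the geometry through arbitrary tests with a bounded number of outcomes.

\begin{theorem}\label{thm:many}
Any $k\le|S|-2$ sites, whose regions in $\V(S)$ have $h$ edges in total, can be deleted deterministically in $O(h\log(k+1))$ time. This is optimal in the worst case, even for disjoint points and line segments in the Euclidean plane.
\end{theorem}

\begin{proof}
Let $X$ be the set to be deleted. Choose $U_0$ disjoint from $X$, and let $A$ consist of $U_0$, $X$ and all neighbors of $X$. Then $|A|=O(h)$. A deletion creates new edges only between neighbors of the deleted site. So at all times the remaining sites of $X$ have all their neighbors in $A$. By Lemma~\ref{lem:neighbors}, their cells are cells of the diagram of a subset of $A$, and hence they have $O(h)$ edges in total.

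We work in rounds. The neighbor graph on the remaining sites of $X$ is planar. In $O(h)$ time we greedily find a constant fraction of them no two of which are neighbors. Deleting one of these sites does not change the cells of the others, so Theorem~\ref{thm:deletion} deletes them all in $O(h)$ time. There are $O(\log(k+1))$ rounds.

For the lower bound, $\Omega(h)$ time is needed just to change the graph, so we may assume that $k$ is large. Let $t\ge1$ and $\nu=(k-1)t$. Let $X$ consist of $k$ horizontal segments $[0,\nu+1]\times\{y_i\}$, at generic heights $y_i\in[0,1/10]$. Place $t$ labeled points, in a fixed left-to-right order, near the midline of each of the $k-1$ strips between them. The points are generic, and their $x$-coordinates are within $1/10$ of distinct integers in $\{1,\dots,\nu\}$.

The region of each point is a small lens on the midline of its strip. So $h=\Theta(\nu)$, and the labeled graph $\V(S)$ does not depend on how the $k-1$ lists of points are interleaved. The number of interleavings is
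\[
\nu!/(t!)^{k-1}\ge\bigl((k-1)/e\bigr)^{\nu}.
\]
Once $X$ is deleted, any two points that are consecutive in $x$-order are neighbors, because their diametral disk contains no other point. The interleaving is thus a Hamiltonian path in the neighbor graph of the output. This graph is planar, so it has at most $\nu\prod_v\deg(v)\le\nu6^{\nu}$ Hamiltonian paths. Hence there are at least $\nu^{-1}((k-1)/(6e))^{\nu}$ different outputs, and $\Omega(\nu\log k)$ tests are needed to distinguish them.
\end{proof}

\section{Computing the order-$k$ Voronoi diagram iteratively}\label{sec:orderk}

For $H\subset S$ with $|H|=k$, the order-$k$ region of $H$ is $\bigcap_{q\in H,\,p\in S\setminus H}D(q,p)$~\cite{BCKLPZ15}. Let $f$ be a face of this region, given by the cyclic list $\partial f$ of its edges. Its order-$(k{+}1)$ subdivision is $\V(S\setminus H)\cap f$. We show that any single site of $H$ can play the role of $s$, so that the running time does not depend on $k$.

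We work in the system of Lemma~\ref{lem:sphere} and put $P=(S\setminus H)\cup\{\infty\}$. Let $F$ be the closure of the component of $\bigcap_{q\in H,\,p\in P}D(q,p)$ that corresponds to $f$. By general position, $F$ is a surface with boundary. The complement of the intersection is connected, since every $\overline{D(p,q)}$ contains the pole. So $F$ is a closed disk.

\emph{Label} each point of $\partial F$ by its nearest site in $P$. The cyclic sequence of labels can be read off $\partial f$, where an opening to infinity has label $\infty$. Let $w_1,\dots,w_d$ be the points at which the label changes. Each is a vertex of two sites of $P$ and one site of $H$, and its oriented triple is known from $\partial f$.

\begin{lemma}\label{lem:escape}
Let $y\in\partial F$ have the unique label $p$. There is a path in $\inter C(p,P)$ from $y$ to $\inter C(p,P\cup H)$ that meets $F$ only in $y$.
\end{lemma}

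\begin{proof}
The point $y$ lies on $J(p,q)$ for some $q\in H$, and hence on the boundary of the disk $C(p,P\cup\{q\})$. The interior of this disk misses $F$ and contains $\inter C(p,P\cup H)$.
\end{proof}

\begin{theorem}\label{thm:orderk}
The subdivision $\V(S\setminus H)\cap f$ can be computed deterministically in $O(|\partial f|)$ time.
\end{theorem}

\begin{proof}
Each cell $C(p,P)$ is connected and has points outside $F$. So it meets $F$ only if $p$ is a label. We may therefore discard all finite sites of $P$ that are not labels; this changes neither $F$ nor its subdivision. If at most one finite label exists, we are done. Otherwise let $U_0$ consist of $\infty$ and two finite labels.

Take any $s\in H$ and put $U=P\cup\{s\}$. Then $F\subseteq C(s,U)$. For each label $p$, choose a point of $\partial F$ with the unique label $p$. The path of Lemma~\ref{lem:escape} from this point ends outside $C(s,U)$. Let $x_p$ be its first point on $\partial C(s,U)$. As $x_p\in\inter C(p,P)$, it is interior to an edge between $p$ and $s$. The paths of different labels are disjoint. By Observation~\ref{obs:annulus}, the points $x_p$ have the same cyclic order as the points chosen on $\partial F$. So we have an anchored instance, and Theorem~\ref{thm:core} yields $\V(P)$ in $O(|\partial f|)$ time.

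It remains to clip $\V(P)$ to $F$. The maximal portions of $\partial F$ with label $p$ are crosscuts of $C(p,P)$. They divide it into parts that lie alternately inside and outside $F$. By Lemma~\ref{lem:escape} there is only one outside part, so each inside part borders on one crosscut. As in Lemma~\ref{lem:tree}, $\V(P)\cap F$ is then a tree with leaves $w_1,\dots,w_d$.

Find the edge that contains $w_1$ by testing all edges. Then, for each $i$ in cyclic order, follow the boundary of the appropriate cell from $w_i$ into $F$ until $w_{i+1}$ is reached. Each step involves $O(1)$ sites, and each edge of the tree is traversed twice. Finally, drop the edges of the site $\infty$.
\end{proof}

As in Lee's iterative method~\cite{L82}, the order-$(j{+}1)$ diagram is obtained by subdividing all faces of the order-$j$ diagram and erasing the old edges. The order-$j$ diagram has complexity $O(j(n-j))$~\cite{BCKLPZ15}. Summing over $j$ gives the following bound.

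\begin{corollary}
Given $\V(S)$, where $|S|=n$, the abstract Voronoi diagrams of all orders up to $k$ can be computed deterministically in $O(k^2n)$ time.
\end{corollary}

\section{The farthest abstract Voronoi diagram}\label{sec:farthest}

The farthest region of $p\in S$ is $\bigcap_{q\ne p}D(q,p)$, and $\fvd(S)$ denotes the resulting diagram. A farthest region may be empty or disconnected, but each of its faces is unbounded~\cite{MMR01,BCKLPZ15}. Suppose that we are given the cyclic sequence of the faces along $\Gamma$. Sites that do not occur in it have empty regions and can be discarded. Let $n$ sites remain; we may assume $n\ge3$.

We reduce the problem to an anchored instance by joining the faces of each site outside $\Gamma$. Use the coordinates of Lemma~\ref{lem:sphere}, and let $\psi_p=1-\varphi_p$, so that the farthest site has the smallest value. Fix $\theta_0\in\Gamma$ immediately after one endpoint of one bisector. Name the sites $1,\dots,n$ so that $\psi_1(\theta_0)<\dots<\psi_n(\theta_0)$. The algorithm does not compute this numbering; it only compares two sites when needed, in constant time.

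Add a new site $s=n+1$ with $\psi_s\equiv0$. Inside $\Gamma$, let $s$ come first, followed by the other sites in reversed order. On and outside $\Gamma$, order the sites by the values
\[
d_q(\theta,\rho)=\psi_q(\theta)+\max\{0,\rho-t_q\},\qquad t_q=2(n+1-q).
\]
For large $\rho$ the order is $1,2,\dots,n+1$, and we use this order at the pole as well.

\begin{lemma}\label{lem:cap}
These orders define a spherical system, where $U_0$ may be any three of the sites $1,\dots,n$. A conflict test in this system takes constant time.
\end{lemma}

\begin{proof}
Property (S1) is clear. The bisector of $p$ and $s$ is the closed curve $\rho=\psi_p(\theta)$. For $p<q\le n$, the set $\Theta_{pq}=\{\theta:\psi_q(\theta)<\psi_p(\theta)\}$ is an open interval that avoids $\theta_0$. The new bisector of $p$ and $q$ consists of the old one inside $\Gamma$, two radial segments from the ends of $\Theta_{pq}$ up to $\rho=t_q$, and the arc
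\[
\rho=t_q+\psi_p(\theta)-\psi_q(\theta),\qquad\theta\in\Theta_{pq}.
\]
This is a closed Jordan curve, and outside $\Gamma$ it satisfies $\rho<t_q+1$.

Inside $\Gamma$, property (S2) is inherited. Suppose that $p<q<r$ are tied at a point outside $\Gamma$. There $\rho<t_r+1<t_q$, so the point is on a radial segment of $p$ and $q$. Radial segments of different pairs are disjoint, so four sites are never tied. Near the point, the other two bisectors are graphs over $\theta$. They cross the radial segment, and they cross each other because $\psi_p-\psi_q$ changes sign. Thus (S2) holds.

For (S3), fix a set $A$. The cell of $s$, if $s\in A$, is clearly a disk. Let $q\in A$ with $q\le n$, and let $\Theta$ be the intersection of the intervals $\Theta_{pq}$ over all $p\in A$ with $p<q$. If there is no such $p$, let $\Theta=\Gamma$. The set $\Theta$ is connected, since all these intervals avoid $\theta_0$. It is non-empty, since $q$ has a face at infinity. The open region of $q$ meets the circle $\rho=t_q$ exactly in $\Theta\times\{t_q\}$.

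A point of this region on or outside $\Gamma$ stays in the region when it moves radially to $\rho=t_q$. Indeed, on the way up $d_q$ is constant and no other value decreases. On the way down $d_q$ decreases at least as fast as any other value. A point of the region inside $\Gamma$ can be joined to $\Gamma$ within the region, because farthest faces are unbounded. So the region is non-empty and connected.

Its complement is the union of the closed disks $E_p$, $p\in A\setminus\{q\}$, in which $p$ precedes $q$ or is tied with it in the new order. Any two of these disks intersect. For $p,p'\le n$, the disks $E_p$ and $E_{p'}$ both contain the part of the original region $\VR(q,\{p,p',q\})$ inside $\Gamma$, which is non-empty by (A1) and the choice of $\Gamma$. The disk $E_s$ contains the whole inside of $\Gamma$. So the complement is connected, and (S3) holds.

Finally, by the description of the bisectors above, the new arrangement of $O(1)$ sites is determined combinatorially by their old arrangement with $\Gamma$ and by the position of $\theta_0$ in it.
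\end{proof}

\begin{theorem}\label{thm:farthest}
Given the cyclic sequence of its $h$ faces at infinity, $\fvd(S)$ can be computed deterministically in $O(h)$ time.
\end{theorem}

\begin{proof}
In the system of Lemma~\ref{lem:cap}, the cell of $s$ is bounded by the curve $\rho=\min_{p\le n}\psi_p(\theta)$. Its sequence of neighbors is the given sequence. Keeping one occurrence of each site gives an anchored instance. Compute the diagram of the sites $1,\dots,n$ by Theorem~\ref{thm:core}, and extract the conflict tree of $s$. This tree is the part of $\fvd(S)$ inside $\Gamma$, with its leaf edges extended radially.
\end{proof}

The sequence at infinity can be found by divide and conquer in $O(|S|\log|S|)$ time~\cite{JP}. So $\fvd(S)$ can also be constructed from scratch, deterministically, within this time.

\section{Concluding remarks}

The three problems that Aggarwal et al.~\cite{AGSS89} solved for points admit deterministic linear-time solutions for abstract Voronoi diagrams, although regions may have many faces in the domain of computation. All three reduce to a single task: computing the diagram of the neighbors of a site, given the cyclic order of one edge per neighbor. The linear bound for deletion is optimal, and so is the logarithmic loss when several sites are deleted.

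We have not tried to optimize the constants, which are large, so the randomized algorithm of~\cite{JP} is likely to remain preferable in practice. Like~\cite{JP}, we have assumed general position and axiom (A4). It would be interesting to extend the results to the weaker axioms of~\cite{KLN09}, and to the Voronoi-like graphs of arbitrary cycles studied in~\cite{P23}.

\end{document}
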